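\documentclass{amsart}

\title[Perturbed basins]{A short proof of Peters' theorem on perturbed basins of attraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{maintheorem}{Main Theorem}

\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\N}{\mathcal{N}}

\begin{document}

\begin{abstract}
Peters proved that a sequence of automorphisms of $\CC^k$, all close to one automorphism with an attracting fixed point, has a basin of attraction biholomorphic to $\CC^k$. We give a short, self-contained proof. One application of the contraction principle conjugates the sequence exactly to a sequence of polynomial maps, and a rescaling shows that these maps are automorphisms whose basin is all of $\CC^k$. No invariant flags, jets or inductions on the degree are needed.
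\end{abstract}

\maketitle

\section{Introduction}

The study of basins of sequences of automorphisms was motivated by a problem of Bedford.

\begin{conjecture}\label{bedford}
If a holomorphic automorphism of a complex manifold acts hyperbolically on a compact invariant set, then each stable manifold of that set is biholomorphic to a complex Euclidean space.
\end{conjecture}

Jonsson and Varolin \cite{jv} confirmed this at almost every point, for every invariant probability measure. Forn{\ae}ss and Stens{\o}nes \cite{fs} reduced the conjecture to a question about uniformly attracting sequences of automorphisms of $\CC^k$. After many partial results, for which see \cite{survey}, that question was settled by Bera and Verma \cite{bv}, through the global dynamics of maps of H\'enon type. The case of a constant sequence goes back to Sternberg \cite{st} and to Rosay and Rudin \cite{rr}.

\begin{theorem}\label{RR}
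The basin of an attracting fixed point of an automorphism of $\CC^k$ is biholomorphic to $\CC^k$.
\end{theorem}

A fixed point is \emph{attracting} if the eigenvalues of the derivative there have modulus less than $1$. Peters \cite{pe} showed that Theorem \ref{RR} survives perturbations that change with time, and our purpose is to give a simpler proof of his result. Let $\B$ be the unit ball of $\CC^k$.

\begin{maintheorem}[Peters]
Suppose that $0$ is an attracting fixed point of an automorphism $F$ of $\CC^k$. There is an $\epsilon>0$ with the following property. If $f_1,f_2,\ldots$ are automorphisms of $\CC^k$ with $|f_n-F|<\epsilon$ on $\B$ for all $n$, then their basin of attraction is biholomorphic to $\CC^k$.
\end{maintheorem}

The maps $f_n$ need not fix the origin. With $f(n)=f_n\circ\cdots\circ f_1$ and $f(0)=I$, the \emph{basin of attraction} is
$$
\Omega(f)=\{z\in\CC^k : f(n)(z)-f(n)(0)\to 0\}.
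$$
In \cite{pe} it is described as $\bigcup_n f(n)^{-1}(\N)$, for a small neighborhood $\N$ of $0$ that the maps send compactly into itself. Lemma \ref{basin} shows that the two descriptions agree.

Peters' proof first recenters the maps along an orbit and makes their derivatives triangular, using invariant sequences in Grassmannians. It then builds an approximate conjugacy to triangular polynomial maps by a triple induction on monomials. Finally it passes to a limit, using growth estimates for compositions of such maps. Abate, Abbondandolo and Majer \cite{aam} obtain a more general theorem. They also start from triangular derivatives, solve the formal conjugacy equation degree by degree, and then prove convergence with the implicit function theorem. Related normalizations are found in \cite{bdm,ar}.

Our proof replaces these stages by one fixed point problem, which treats the constant, linear and higher order terms together. Its solution is an exact conjugacy, so the biholomorphism is given by a formula with no limit in it. We do not use Theorem \ref{RR}, which is the special case $f_n=F$. We do not recover the more general theorems of \cite{aam,bv}.

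Several ingredients are borrowed. Sub-resonant polynomials, and normal forms of the kind in Theorem \ref{conj} below, come from the non-stationary theory of Guysinsky and Katok \cite{gk}; see also Kalinin \cite{ka}. Treating a conjugacy equation by the implicit function theorem, after a rescaling that makes the nonlinear terms small, is a familiar device \cite{me,cfl}. In the present setting the closest use of a Banach space argument is the convergence step of \cite{aam}. The formula for the biholomorphism is modeled on \cite{rr,pe}. What appears to be new is that the whole normalization, including its linear part, is a single contraction, and that the rescaling in Lemma \ref{global} makes the theory of triangular maps unnecessary.

Section 2 contains three short lemmas and the statement of Theorem \ref{conj}, from which the Main Theorem is deduced in Section 3. Section 4 explains the idea behind Theorem \ref{conj}, and Section 5 proves it.

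\section{Preliminaries}

We use the norm $|z|=\max_j|z_j|$ on $\CC^k$, and write $\Delta(r)=\{|z|<r\}$ and $U=\Delta(1/2)$. The scalar power series $\sum c_\alpha z^\alpha$ with finite norm $\sum|c_\alpha|$ form a Banach algebra. Let $E$ be the Banach space of maps $u=(u_1,\ldots,u_k)$ with components in this algebra, with $\|u\|=\max_j\|u_j\|$. For $z,z'\in\overline U$ we have $|z^\alpha-z'^\alpha|\le|\alpha|\,2^{1-|\alpha|}|z-z'|\le|z-z'|$, and therefore
\begin{equation}\label{lip}
|u(z)|\le\|u\|,\qquad |u(z)-u(z')|\le\|u\|\,|z-z'|\qquad(z,z'\in\overline U).
\end{equation}
Fix a diagonal matrix $\Lambda$ with entries $\lambda_1,\ldots,\lambda_k$, where $0<|\lambda_j|<1$, and put
$$
b=\max_j|\lambda_j|,\qquad \delta=(1-b)/5 .
$$

\begin{lemma}\label{near}
If $\|u\|\le\delta$, then $I+u$ is injective on $U$ and $(I+u)(U)\supset\Delta(1/4)$.
\end{lemma}

\begin{proof}
Injectivity follows from \eqref{lip}. If $|y|<1/4$, then $z\mapsto y-u(z)$ is a contraction of $\overline U$ with values in $U$, and its fixed point is a preimage of $y$.
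\end{proof}

Given a sequence $f_n$, call an open neighborhood $\N$ of $0$ \emph{trapping} if all the $f_n$ map it into one compact subset of $\N$.

\begin{lemma}\label{basin}
Let $f_n=\Lambda(I+a_n)$ be entire maps with $\|a_n\|\le\delta$. Then $U$ and $\Delta(1/4)$ are trapping, and $\Omega(f)=\bigcup_{n\ge0} f(n)^{-1}(\N)$ for every trapping $\N\subset U$.
\end{lemma}

\begin{proof}
By \eqref{lip} we have $|f_n(z)|\le b|z|+\delta$ on $U$. Since $br+\delta<r$ for $r>1/5$, the first claim follows. The orbit of $0$ stays in a compact subset of $\N$, so every orbit asymptotic to it enters $\N$. Conversely, an orbit that enters $\N$ stays there. It is then asymptotic to the orbit of $0$, because each $f_n$ is Lipschitz on $U$ with constant $b+\delta<1$.
\end{proof}

\begin{remark}
The compact inclusions in the definition of \cite{pe} have to be read as uniform in $n$, as they are when $\N$ is chosen for $F$ and $\epsilon$ is small. Indeed, for small $r>0$ each map $f_n(z)=(z+r)/2-4^{-n}r$ is close to $z/2$ and sends $\N=\Delta(r)\subset\CC$ compactly into itself, but $\bigcup f(n)^{-1}(\N)$ lies in the half-plane $\operatorname{Re}z<2r$.
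\end{remark}

\begin{defin}
Let $e_1,\ldots,e_k$ be the standard basis. The monomial map $z^\alpha e_j$ is \emph{sub-resonant} if $|\lambda^\alpha|\ge|\lambda_j|$, where $\alpha=0$ is allowed. Let $P\subset E$ be the span of these finitely many monomials, and let $Q$ be the closed span of all the others.
\end{defin}

Every $w\in E$ splits uniquely as $w=p+q$ with $p\in P$ and $q\in Q$, and we have $\|p\|,\|q\|\le\|w\|$.

\begin{lemma}\label{global}
Let $g_n=\Lambda(I+p_n)$ with $p_n\in P$ and $\|p_n\|\le\delta$. Then every $g_n$ is an automorphism of $\CC^k$, and $\Omega(g)=\CC^k$.
\end{lemma}

\begin{proof}
For $m\ge0$, the operation $p\mapsto\Lambda^m\circ p\circ\Lambda^{-m}$ multiplies the coefficient of $z^\alpha e_j$ by $(\lambda_j/\lambda^\alpha)^m$, so it does not increase norms on $P$. Hence Lemmas \ref{near} and \ref{basin} apply to the maps
$$
\Lambda^m\circ g_n\circ\Lambda^{-m}=\Lambda(I+\Lambda^m\circ p_n\circ\Lambda^{-m}).
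$$
Undoing the conjugation, we find that $g_n$ is injective on $\Lambda^{-m}U$, that its image contains $\Lambda^{1-m}\Delta(1/4)$, and that $\Omega(g)\supset\Lambda^{-m}U$. These polydiscs increase to $\CC^k$ as $m\to\infty$. It remains to recall that a holomorphic bijection between open subsets of $\CC^k$ is biholomorphic.
\end{proof}

The following theorem will be proved in Section 5.

\begin{theorem}\label{conj}
There is an $\eta\in(0,\delta]$, depending only on $\Lambda$, with the following property. If $f_n=\Lambda(I+a_n)$ with $\|a_n\|\le\eta$ for all $n\ge1$, then there are $p_n\in P$ and $q_n\in Q$, of norm at most $\delta$, such that $g_n=\Lambda(I+p_n)$ and $h_n=I+q_n$ satisfy
\begin{equation}\label{eq}
h_{n+1}\circ f_n=g_n\circ h_n\quad\text{on }U\qquad(n\ge1).
\end{equation}
\end{theorem}

\section{Proof of the Main Theorem}

Let $\lambda_1,\ldots,\lambda_k$ be the eigenvalues of $F'(0)$, repeated according to multiplicity. They determine $\Lambda$, and hence $\eta$, before any coordinates are chosen.

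Put $F'(0)$ in Jordan form, and rescale the basis vectors to make the off-diagonal entries as small as we wish. Then conjugate by a dilation $z\mapsto tz$ with $t$ small, which multiplies the terms of degree $m$ by $t^{m-1}$. This gives an invertible linear map $L$ with
$$
L(\Delta(2))\subset\B,\qquad \|\Lambda^{-1}L^{-1}\circ F\circ L-I\|\le\eta/2 .
$$
The Cauchy estimates give $\|u\|\le2^k\sup_{\Delta(2)}|u|$ for every holomorphic map $u$ on $\Delta(2)$. So there is an $\epsilon>0$ such that $|f_n-F|<\epsilon$ on $\B$ implies
$$
\|\Lambda^{-1}L^{-1}\circ(f_n-F)\circ L\|\le\eta/2 .
$$
The basin of the maps $L^{-1}\circ f_n\circ L$ is $L^{-1}\Omega(f)$. We may therefore assume that $f_n=\Lambda(I+a_n)$ with $\|a_n\|\le\eta$.

Take $g_n$ and $h_n$ from Theorem \ref{conj}. By Lemma \ref{basin}, the open sets $\Omega_n=f(n)^{-1}(U)$ increase to $\Omega(f)$. By Lemmas \ref{near} and \ref{global}, the map
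$$
\Psi_n=g(n)^{-1}\circ h_{n+1}\circ f(n)
$$
is holomorphic and injective on $\Omega_n$, and \eqref{eq} shows that $\Psi_{n+1}=\Psi_n$ on $\Omega_n$. Thus the $\Psi_n$ are the restrictions of one injective holomorphic map $\Psi:\Omega(f)\to\CC^k$. Finally, Lemma \ref{near}, Lemma \ref{basin} for the sequence $g_n$, and Lemma \ref{global} give
$$
\Psi(\Omega(f))=\bigcup_n g(n)^{-1}\big(h_{n+1}(U)\big)\supset\bigcup_n g(n)^{-1}\big(\Delta(1/4)\big)=\Omega(g)=\CC^k .
$$
Hence $\Psi$ is a biholomorphism onto $\CC^k$. \qed

\section{Main Idea of Theorem \ref{conj}}

To first order in $a_n$, $p_n$ and $q_n$, equation \eqref{eq} reads
$$
p_n+q_n=a_n+\Lambda^{-1}q_{n+1}\circ\Lambda .
$$
The operator $q\mapsto\Lambda^{-1}q\circ\Lambda$ multiplies the coefficient of $z^\alpha e_j$ by $\lambda^\alpha/\lambda_j$, so it contracts $Q$. If we regard the sequence $w_n=p_n+q_n$ as the only unknown, this is the fixed point equation of a contraction. The terms we dropped are too small to change that.

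For example, let $k=2$ and $\lambda_2=\lambda_1^2$. Then $P$ is spanned by $e_1$, $z_1e_1$, $e_2$, $z_1e_2$, $z_2e_2$ and $z_1^2e_2$. The constants belong to $P$, which is why no recentering is needed. The linear term $z_2e_1$ belongs to $Q$ and is removed together with the higher order terms. Its removal takes the place of the Grassmannian argument in \cite{pe}.

\section{Proof of Theorem \ref{conj}}

For $w=p+q\in P\oplus Q$ put $R(w)=p\circ(I+q)-p$. This lies in $E$ because $p$ is a polynomial. We look for a sequence $w_n=p_n+q_n$ with
\begin{equation}\label{fixed}
w_n=a_n+\Lambda^{-1}q_{n+1}\circ f_n-R(w_n)\qquad(n\ge1).
\end{equation}
This is enough, since
\begin{align*}
\Lambda^{-1}h_{n+1}\circ f_n&=I+a_n+\Lambda^{-1}q_{n+1}\circ f_n,\\
\Lambda^{-1}g_n\circ h_n&=I+q_n+p_n\circ(I+q_n)=I+w_n+R(w_n).
\end{align*}

\emph{The linear term.} There are $\eta_0>0$ and $\theta\in(0,1)$ such that $b(1+\eta_0)<1$ and
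\begin{equation}\label{gap}
|\lambda^\alpha|(1+\eta_0)^{|\alpha|}\le\theta|\lambda_j|\qquad\text{whenever }z^\alpha e_j\in Q .
\end{equation}
Indeed, once $b(1+\eta_0)<1$, the left side tends to $0$ as $|\alpha|\to\infty$, so \eqref{gap} holds with $\theta=1/2$ for all but finitely many monomials. The remaining ones satisfy $|\lambda^\alpha|<|\lambda_j|$, so they are covered by decreasing $\eta_0$ and increasing $\theta$.

Suppose that $\|a_n\|\le\eta_0$. The $i$-th component of $f_n$ has norm at most $|\lambda_i|(1+\eta_0)<1$, so the corresponding product $f_n^\alpha$ of components has norm at most $|\lambda^\alpha|(1+\eta_0)^{|\alpha|}$. Summing over the monomials of $q$ and using \eqref{gap}, we see that $q\circ f_n\in E$ and
\begin{equation}\label{linear}
\|\Lambda^{-1}q\circ f_n\|\le\theta\|q\|\qquad(q\in Q).
\end{equation}

\emph{The nonlinear term.} Let $d$ be the largest degree of a monomial in $P$, and let $C=d\,2^{d-1}$. If $\|q\|,\|\tilde q\|\le1$ and $|\alpha|\le d$, then changing one factor at a time gives $\|(I+q)^\alpha-(I+\tilde q)^\alpha\|\le C\|q-\tilde q\|$. Hence
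$$
\|p\circ(I+q)-p\circ(I+\tilde q)\|\le C\|p\|\,\|q-\tilde q\|\qquad(p\in P).
$$
For $w=p+q$ and $\tilde w=\tilde p+\tilde q$, apply this to both brackets in
$$
R(w)-R(\tilde w)=\big[(p-\tilde p)\circ(I+q)-(p-\tilde p)\big]+\big[\tilde p\circ(I+q)-\tilde p\circ(I+\tilde q)\big].
$$
We obtain
\begin{equation}\label{nonlinear}
\|R(w)-R(\tilde w)\|\le2Cr\|w-\tilde w\|\qquad\text{if }\|w\|,\|\tilde w\|\le r\le1 .
\end{equation}

\emph{The fixed point.} Choose $r\in(0,\delta]$ with $\kappa=\theta+2Cr<1$, and put
$$
\eta=\min\{\eta_0,(1-\kappa)r\}.
$$
These constants depend only on $\Lambda$. Let $X$ be the closed ball of radius $r$ about $0$ in the Banach space of bounded sequences in $E$, with the supremum norm. The right side of \eqref{fixed} defines a map $T$ on $X$, which is $\kappa$-Lipschitz by \eqref{linear} and \eqref{nonlinear}. Since $T(0)=(a_n)$ has norm at most $(1-\kappa)r$, the map $T$ sends $X$ into itself. Its fixed point solves \eqref{fixed}, and $\|p_n\|,\|q_n\|\le r\le\delta$ for all $n$. \qed

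\begin{thebibliography}{99}

\bibitem{aam} M. Abate, A. Abbondandolo and P. Majer, \emph{Stable manifolds for holomorphic automorphisms}, J. Reine Angew. Math. \textbf{690} (2014); arXiv:1104.4561.

\bibitem{survey} A. Abbondandolo, L. Arosio, J. E. Forn{\ae}ss, P. Majer, H. Peters, J. Raissy and L. Vivas, \emph{A survey on non-autonomous basins in several complex variables}, arXiv:1311.3835.

\bibitem{ar} L. Arosio, \emph{Resonances in Loewner equations}, Adv. Math. \textbf{227} (2011); arXiv:1006.2989.

\bibitem{bv} S. Bera and K. Verma, \emph{Uniform non-autonomous basins of attraction}, Invent. Math. \textbf{238} (2024).

\bibitem{bdm} F. Berteloot, C. Dupont and L. Molino, \emph{Normalization of bundle holomorphic contractions and applications to dynamics}, Ann. Inst. Fourier \textbf{58} (2008); arXiv:0705.2649.

\bibitem{cfl} X. Cabr\'e, E. Fontich and R. de la Llave, \emph{The parameterization method for invariant manifolds I}, Indiana Univ. Math. J. \textbf{52} (2003).

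\bibitem{fs} J. E. Forn{\ae}ss and B. Stens{\o}nes, \emph{Stable manifolds of holomorphic hyperbolic maps}, Internat. J. Math. \textbf{15} (2004).

\bibitem{gk} M. Guysinsky and A. Katok, \emph{Normal forms and invariant geometric structures for dynamical systems with invariant contracting foliations}, Math. Res. Lett. \textbf{5} (1998).

\bibitem{jv} M. Jonsson and D. Varolin, \emph{Stable manifolds of holomorphic diffeomorphisms}, Invent. Math. \textbf{149} (2002).

\bibitem{ka} B. Kalinin, \emph{Non-stationary normal forms for contracting extensions}, arXiv:2006.12662.

\bibitem{me} K. R. Meyer, \emph{The implicit function theorem and analytic differential equations}, Dynamical Systems---Warwick 1974, Lecture Notes in Math. \textbf{468}, Springer, 1975.

\bibitem{pe} H. Peters, \emph{Perturbed basins of attraction}, Math. Ann. \textbf{337} (2007); arXiv:math/0411339.

\bibitem{rr} J.-P. Rosay and W. Rudin, \emph{Holomorphic maps from $\CC^n$ to $\CC^n$}, Trans. Amer. Math. Soc. \textbf{310} (1988).

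\bibitem{st} S. Sternberg, \emph{Local contractions and a theorem of Poincar\'e}, Amer. J. Math. \textbf{79} (1957).

\end{thebibliography}

\end{document}
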